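\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Problem}[Th]{Problem}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\BN}{\mathcal{BN}}
\newcommand{\LN}{\mathcal{LN}}
\newcommand{\ug}{\underline{\gamma}}

\title{Traces of weighted Sobolev spaces to arbitrary closed sets in the case $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

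\begin{abstract}
Let $S\subset\R^{n+1}$ be an arbitrary closed set with $\Hn(S)>0$ and let $\gamma$ be a local Muckenhoupt $A_1$-weight. We characterize the trace space $W^1_1(\R^{n+1},\gamma)|_S$ and express its norm through double integrals of $|f(x)-f(y)|$, with constants independent of $S$. For Ahlfors--David $n$-regular sets we show that a bounded linear extension operator exists if and only if the essential lower limit of $\gamma$ is infinite at $\Hn$-almost every point of $S$. This solves a problem of M.~Wojciechowski. The condition is sufficient for every closed set.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For the exponent $p=1$, intrinsic descriptions of traces of Sobolev spaces have so far required regularity of the set. In the weighted setting the most general one is due to A.~Tyulenev \cite{T26}, who treated Ahlfors--David regular sets of codimension one. Here we remove all regularity assumptions on the set. We also find the exact condition for linear extension, for which \cite{T26} gives a sufficient condition only.

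\subsection{The statement of the problem}
Let $n\in\mathbb N$ and $d=n+1$. Cubes have sides parallel to the axes, $l(Q)$ is the side length of $Q$, and $Q_r(x)$ is the closed cube with center $x$ and side $2r$. Given a locally integrable, almost everywhere positive function $\gamma$ on $\R^d$, put
\[
d\mu=\gamma\,dx,\qquad \ug_Q=\essinf_Q\gamma,\qquad \gamma_*(x)=\lim_{r\to+0}\ug_{Q_r(x)}.
\]
We assume that $\gamma\in A_1^{\rm loc}(\R^d)$, that is, $\mu(Q)\le C_\gamma\,\ug_Q\,l(Q)^d$ whenever $l(Q)\le2$. The space $W=W^1_1(\R^d,\gamma)$ consists of all $F\in W^{1,\rm loc}_1(\R^d)$ with
\[
\|F\|_W=\int(|F|+|\nabla F|)\,d\mu<\infty.
\]
Outside an $\Hn$-null set, every point is a Lebesgue point of the sharp representative $\overline F$ of $F$. For a closed set $S$ with $\Hn(S)>0$, the trace $F|_S$ is the restriction of $\overline F$ to $S$, taken modulo $\Hn$-null sets. The space $X=W|_S$ of all traces carries the quotient norm. An \emph{extension operator} is a bounded right inverse $X\to W$ of the trace map. A nonlinear one always exists, by the definition of the quotient norm.

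The following two problems are stated in \cite{T26}. The second is due to Wojciechowski.

\begin{Problem}\label{PA}
Let $S$ be an arbitrary closed set with $\Hn(S)>0$.
\begin{itemize}
\item[(Q1)] Which Borel functions on $S$ belong to $X$?
\item[(Q2)] How can $\|f\|_X$ be computed, up to universal constants, from the values of $f$ and the geometry of $S$?
\item[(Q3)] Can an extension operator be linear?
\end{itemize}
\end{Problem}

\begin{Problem}\label{PB}
For $S=\R^n\times\{0\}$, characterize the weights $\gamma\in A_1^{\rm loc}(\R^{n+1})$ that admit a linear extension operator.
\end{Problem}

\subsection{Previously known results}
Recall that $S$ is Ahlfors--David $n$-regular if $\Hn(S\cap Q_r(x))$ is comparable to $r^n$ for all $x\in S$ and $r\in(0,1]$.
\begin{itemize}
\item[(R1)] For a hyperplane and $\gamma\equiv1$, Gagliardo \cite{Ga} proved that $X=L_1$, and Peetre \cite{Pe} proved that no extension operator is linear. Regular boundaries in metric measure spaces were studied in \cite{Ma}. Kazaniecki and Wojciechowski \cite{KW} gave a short proof of Peetre's theorem and found a linear extension operator for the von Koch snowflake. Chikalov \cite{Ch} proved an analogue of Peetre's theorem for limiting Besov spaces.
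\item[(R2)] For $\gamma\in A_1^{\rm loc}$, Tyulenev described $X$ for a hyperplane \cite{T15} and then for all Ahlfors--David $n$-regular sets \cite{T26}. For these sets he also constructed a linear extension operator when $\gamma_*=+\infty$ at \emph{every} point of $S$.
\item[(R3)] For arbitrary sets and $\gamma\equiv1$, the traces of $W^1_p(\R^d)$ were described by Shvartsman \cite{Sh} when $p>d$. For $1<p\le d$ there is an almost sharp description, with a small loss in the exponent \cite{T21}. Neither result covers $p=1$.
\end{itemize}

\subsection{Main results}
Let $\D_k$ be the family of half-open dyadic cubes of side $2^{-k}$, and put $h(Q)=\mu(Q)/l(Q)$. Denote by $\mathfrak M_k$ the class of Borel measures $\nu$ on $S$ that vanish on $\Hn$-null sets and satisfy $\nu(P)\le h(P)$ for all dyadic $P$ with $l(P)\le2^{-k}$. Let $\widehat S=S\cup\{\infty\}$ be the one-point compactification of $S$. Functions are always extended by $f(\infty)=0$.

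In Section \ref{S3} we build finite measures $\Lambda_m$, $m\ge2$, on $\widehat S\times\widehat S$. They depend only on $S$ and $\gamma$, and each is obtained from a Frostman-type measure on $S$ by a finite recursion. For a Borel function $f:S\to\R$ we define the \emph{Lebesgue-type} and \emph{Besov-type functionals}
\[
\LN[f]=\sup_{\nu\in\mathfrak M_0}\int|f|\,d\nu,\qquad
\BN_m[f]=\iint|f(x)-f(y)|\,d\Lambda_m(x,y),
\]
and put $\N[f]=\LN[f]+\sup_m\BN_m[f]$. Finally, let $\{\varphi_Q\}_{Q\in\D_k}$ be a smooth partition of unity with $\operatorname{supp}\varphi_Q\subset\operatorname{int}2Q$ and $|\nabla\varphi_Q|\le C(n)2^k$. Set
\[
\mathcal E_k[f]=\sum_{Q\in\D_k}\ \inf_{\ell\ \rm affine}\N[\varphi_Q(f-\ell)].
\]

Our first result answers (Q1) and (Q2) for all closed sets.

\begin{Th}\label{T1}
Let $\gamma\in A_1^{\rm loc}(\R^{n+1})$ and let $S\subset\R^{n+1}$ be closed, $\Hn(S)>0$.
\begin{itemize}
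\item[(1)] A Borel function $f:S\to\R$ belongs to $X$ if and only if $\N[f]<\infty$ and $\mathcal E_k[f]\to0$ as $k\to\infty$.
\item[(2)] For every $f\in X$,
\[
\|f\|_X\approx\N[f]\approx\varliminf_{m\to\infty}\BN_m[f].
\]
\item[(3)] There is a Radon measure $\Lambda$ on the complement of the diagonal in $\widehat S\times\widehat S$ such that, for all $g\in C^1_c(\R^{n+1})$,
\[
\|g|_S\|_X\approx\int_S|\nabla g|\,d\mu+\iint|g(x)-g(y)|\,d\Lambda(x,y).
\]
\end{itemize}
The equivalence constants depend only on $n$ and $C_\gamma$.
\end{Th}

Our second result contains the solution of Problem \ref{PB}.

\begin{Th}\label{T2}
Let $\gamma$ and $S$ be as in Theorem \ref{T1}. Consider the condition
\begin{equation}\label{crit}
\gamma_*(x)=+\infty\quad\text{for $\Hn$-almost every }x\in S.
\end{equation}
\begin{itemize}
\item[(1)] If \eqref{crit} holds, then there is a linear extension operator whose norm is bounded in terms of $n$ and $C_\gamma$.
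\item[(2)] Suppose that $\Hn\lfloor_S$ is locally finite and that, for some $c_S>0$, we have $\Hn(S\cap Q_r(x))\ge c_Sr^n$ for all $x\in S$, $r\in(0,1]$. If a linear extension operator exists, then \eqref{crit} holds.
\end{itemize}
In particular, for an Ahlfors--David $n$-regular set a linear extension operator exists if and only if \eqref{crit} holds.
\end{Th}

Part (2) needs some hypothesis on $S$, as the example $S=\R^d$, $\gamma\equiv1$ shows. We do not obtain a necessary and sufficient condition in (Q3) for all closed sets. We also note that on Ahlfors--David regular sets the functional of \cite{T26} is simpler than ours.

The main step is a discrete statement. We cut a weighted lattice into pieces that satisfy a uniform trace inequality, in such an order that each piece passes on to the later ones at most half of the boundary it receives. This yields a near-minimizer of the discrete extension problem that is linear in the data (Theorem \ref{near}).

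In graph-theoretic terms, Theorem \ref{near} provides vertex cut sparsifiers of bounded quality. These exist for planar graphs \cite{EG} but not for general graphs \cite{MM}. Decompositions into such ``well-linked'' pieces are a standard tool of that theory; see \cite{Chu}. Related ideas in analysis are the variational construction of John domains by David and Semmes \cite{DS} and Friedrich's decomposition of planar domains \cite{Fr}. A trace formula by sums over pairs of points, for trees and $p>1$, appears in \cite{YYZ}. The use of Rademacher functions in Theorem \ref{T2}(2) follows \cite{KW,Ch}.

\section{Preliminaries}

The constants in $\lesssim$ and $\approx$ depend only on $n$ and $C_\gamma$ unless we say otherwise. Distances are measured in the $l_\infty$-norm, and $O_\delta(E)$ is the open $\delta$-neighborhood of $E$. We write $|E|$ for Lebesgue measure and $F_Q$ for the Lebesgue average of $F$ over $Q$.

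\subsection{Weights}
The $A_1$-inequality extends, with a larger constant, to cubes of any bounded size \cite{Ry}. For such cubes $h(Q)\approx\ug_Q\,l(Q)^n$, and $h(Q)\approx h(Q')$ if $Q$ and $Q'$ touch and have comparable sides. The function $\gamma_*$ is lower semicontinuous, $\gamma_*\ge\ug_Q$ on $\operatorname{int}Q$, and $\gamma_*\le\gamma\le C_\gamma\gamma_*$ almost everywhere. Mollifications of $F\in W$ converge to $F$ in $W$, and $C_c^\infty$ is dense in $W$.

A bounded sequence $G_j$ in $W$ has a subsequence converging in $L_1^{\rm loc}$ to some $G\in BV_{\rm loc}$. Lower semicontinuity of the variation on the open sets $\{\gamma_*>t\}$ gives, along this subsequence,
\begin{equation}\label{lsc}
\int|G|\,d\mu+\int\gamma_*\,d|DG|\le\varliminf\|G_j\|_W.
\end{equation}
We use two standard facts about $G\in BV_{\rm loc}$ \cite[Sections 3.6 and 3.7]{AFP}. First, $|DG|$ vanishes on $\Hn$-null sets. Second, if $g\in C^1$, then the density of the absolutely continuous part of $DG$ equals $\nabla g$ almost everywhere on $\{G=g\}$.

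\subsection{A trace inequality}
The dyadic subcubes of a half-open cube are those obtained from it by repeated bisection. The next two lemmas are weighted forms of the boxing inequality and of the Meyers--Ziemer inequality \cite{MZ}.

\begin{Lm}\label{box}
Let $l(Q)\le4$, and let $E$ be a union of dyadic subcubes of $Q$ with $|E|\le|Q|/2$. Then $E$ is covered by disjoint dyadic subcubes $P$ such that
\[
2^{-d-1}|P|<|E\cap P|\le|P|/2,\qquad h(P)\lesssim\ug_P\operatorname{Per}(E,\operatorname{int}P).
\]
\end{Lm}

\begin{proof}
Take the maximal dyadic subcubes in which $E$ has density greater than $1/2$, and then the maximal cubes among their parents. The last estimate is the relative isoperimetric inequality in $P$.
\end{proof}

\begin{Lm}\label{trace}
Let $l(Q)\le4$. Let $\nu$ be a measure that vanishes on $\Hn$-null sets and satisfies $\nu(P)\le h(P)$ for all dyadic subcubes $P$ of $Q$. Then
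\[
\int_Q|\overline F-F_Q|\,d\nu\lesssim\int_Q|\nabla F|\,d\mu,\qquad F\in W.
\]
\end{Lm}

\begin{proof}
Let $F$ be smooth, and let $c$ be its median on $Q$ for Lebesgue measure. By Lemma \ref{box}, each set $E=Q\cap\{F>t\}$ with $t>c$, and each set $E=Q\cap\{F<t\}$ with $t<c$, satisfies $\nu(E)\lesssim\int_{\operatorname{int}Q}\gamma_*\,d|D\chi_E|$. The coarea formula gives $\int_Q|F-c|\,d\nu\lesssim\int_Q|\nabla F|\,d\mu$. By the unweighted Poincar\'e inequality,
\[
\nu(Q)|c-F_Q|\lesssim\ug_Q\int_Q|\nabla F|\,dx\le\int_Q|\nabla F|\,d\mu.
\]
For general $F$, the mollifications converge to $\overline F$ $\nu$-almost everywhere, and Fatou's lemma applies.
\end{proof}

The choice $\nu=\mu/l(Q)$ gives the weighted Poincar\'e inequality. Summation over $Q\in\D_0$ gives
\begin{equation}\label{LN}
\LN[F|_S]\lesssim\|F\|_W.
\end{equation}

\subsection{Frostman measures}
By a \emph{Frostman measure} we mean a nonzero compactly supported measure $\sigma$ with $\sigma(Q)\le l(Q)^n$ for all cubes. It vanishes on $\Hn$-null sets. Every Borel set $E$ with $\Hn(E)>0$ contains the support of a Frostman measure \cite[Theorem 8.8]{Mat}. If $E\subset S$, a small multiple of this measure lies in $\mathfrak M_0$.

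Hence $\LN[f]=0$ only if $f=0$ $\Hn$-almost everywhere. By \eqref{LN} the kernel of the trace map is closed, so $X$ is a separable Banach space. Testing with Frostman measures also shows that, if a sequence converges both in $X$ and $\Hn$-almost everywhere, then the two limits coincide.

\begin{Lm}\label{sat}
For every $m$ there is $\nu_m\in\mathfrak M_m$ such that $\Hn$-almost every point of $S$ lies in a dyadic cube $P$ with $l(P)\le2^{-m}$ and $\nu_m(P)\ge h(P)/2$.
\end{Lm}

\begin{proof}
We work in each $Q\in\D_m$ separately, starting from the zero measure. At each step we add a measure on $S\cap Q$ that keeps the sum in $\mathfrak M_m$ and has at least half of the supremum of the masses of such measures. The total mass is at most $h(Q)$, so these suprema tend to zero. Thus the limit $\nu$ lies in $\mathfrak M_m$ and admits no nonzero addition.

Let $E$ be the set of points of $S\cap Q$ that lie in no dyadic $P\subset Q$ with $\nu(P)\ge h(P)/2$. If $\Hn(E)>0$, take a Frostman measure $\sigma$ on $E$. Since $\ug_Q\,l(P)^n\le h(P)$ for $P\subset Q$, we get $\nu+\frac12\ug_Q\sigma\in\mathfrak M_m$, a contradiction.
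\end{proof}

We fix such measures $\nu_m$ once and for all.

\section{Special families of cubes}

In this section and the next, the following objects are fixed:
\begin{itemize}
\item[(D.1)] an integer $m\ge2$, the number $\varepsilon=2^{-m}$, and the box $B=[-2^m,2^m)^d$;
\item[(D.2)] the family $\V$ of all cubes of $\D_m$ in $B$, called \emph{cells};
\item[(D.3)] the family $\mathcal Q$ of all dyadic cubes $Q\subset B$ with $\varepsilon\le l(Q)\le1$.
\end{itemize}

We identify a family of cells with its union. Put $w(v,v')=\min\{h(v),h(v')\}$ if the distinct cells $v,v'$ have a common face, and $w(v,v')=0$ otherwise. Put $\tau(v)=\nu_m(v)+16d\,\mu(v)$. Both $w$ and $\tau$ extend additively to families of cells. For $A\subset U\subset\V$ and $a:U\to\R$ define
\[
b_U(A)=\tau(A)+w(A,\V\setminus U),\qquad
\Var_U(a)=\tfrac12\sum_{v,v'\in U}w(v,v')|a(v)-a(v')|.
\]
Finally, let $\beta=n/d$ and $\psi(t)=(t(1-t))^\beta$, and set
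\[
t_Q(A)=\frac{\mu(A\cap Q)}{\mu(Q)},\qquad
\Phi(A)=\max_{Q\in\mathcal Q}h(Q)\,\psi(t_Q(A)).
\]

\begin{Lm}\label{iso}
Let $A\subset\V$.
\begin{itemize}
\item[(1)] $\Phi(A)\le C_0\,w(A,\V\setminus A)$, where $C_0=C_0(n,C_\gamma)$.
\item[(2)] For every $Q\in\mathcal Q$ there is a cube $Q'$, which is a union of cubes of $\D_m$, such that $Q\subset Q'\subset3Q$ and
\[
w(A\cap Q',A\setminus Q')\le2d\,\mu(A\cap3Q)/l(Q).
\]
\end{itemize}
\end{Lm}

\begin{proof}
(1) Fix $Q\in\mathcal Q$. Let $E$ be one of the sets $A\cap Q$, $Q\setminus A$ with $|E|\le|Q|/2$, and let $t=t_Q(E)$. We may assume $t>0$. The cubes $P$ given by Lemma \ref{box} are unions of cells, and $\sum h(P)\lesssim w(E,Q\setminus E)$. The $A_1$-inequality gives $|E|\le C_\gamma t|Q|$, so $l(P)\lesssim t^{1/d}l(Q)$. Hence
\[
t\mu(Q)\le\sum h(P)l(P)\lesssim t^{1/d}\,l(Q)\,w(E,Q\setminus E).
\]
It remains to note that $\psi(t_Q(A))=\psi(t)\le t^{1-1/d}$.

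(2) Enlarge $Q$ by $j$ layers of cells, $0\le j<l(Q)/\varepsilon$. A pair of adjacent cells is separated for at most one $j$. The pairs containing a given cell $v$ have total weight at most $2d\mu(v)/\varepsilon$. Now average over $j$.
\end{proof}

Put $\lambda=1/(8C_0)$, and for $A\subset U\subset\V$ define
\[
J_U(A)=\tfrac14b_U(A)+\lambda\Phi(A)-w(A,U\setminus A).
\]

\begin{Lm}\label{exist}
Every nonempty $U\subset\V$ contains a nonempty $A$ with $J_U(A)\ge0$ and $\diam A\le1/2$.
\end{Lm}

\begin{proof}
Shift the grid $\D_1$ by $j\varepsilon(1,\dots,1)$, $0\le j<1/(2\varepsilon)$. Each shifted grid splits $U$ into nonempty parts $A$, and each pair of adjacent cells is separated by exactly one of the grids. So for some $j$,
\[
\sum_Aw(A,U\setminus A)\le2\varepsilon\cdot\frac{2d\mu(U)}{\varepsilon}\le\frac{\tau(U)}4\le\frac14\sum_Ab_U(A).
\]
One of these parts has $J_U(A)\ge0$.
\end{proof}

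\begin{Def}
Among the nonempty sets $A\subset U$ with $J_U(A)\ge0$, consider those of least diameter. Any of these with the least number of cells is called \emph{extremal} for $U$.
\end{Def}

\begin{Th}\label{piece}
If $R$ is extremal for $U$, then
\begin{equation}\label{half}
w(R,U\setminus R)\le\tfrac12b_U(R),
\end{equation}
and for every $a:R\to\R$ there is $c\in\R$ such that
\begin{equation}\label{link}
\sum_{v\in R}b_R(v)|a(v)-c|\lesssim\Var_R(a).
\end{equation}
\end{Th}

\begin{proof}
Write $J=J_U$, $b=b_U$, $r=\diam R$, and $p(A)=w(A,R\setminus A)$ for $A\subset R$. Let $l_*$ be the least integer power of $2$ with $l_*\ge2r$. Then $l_*<4r$, and $2\varepsilon\le l_*\le1$ by Lemma \ref{exist}. By extremality, $J(A)<0$ for every nonempty $A\subsetneq R$, and also for every nonempty $A\subset U$ with $\diam A<r$.

\emph{Step 1.} Since $J(R)\ge0$, Lemma \ref{iso}(1) gives
\[
w(R,U\setminus R)\le\tfrac14b(R)+\tfrac18\bigl(b(R)+w(R,U\setminus R)\bigr).
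\]
This implies \eqref{half}.

\emph{Step 2.} We claim that
\begin{equation}\label{growth}
b(U\cap3Q)\lesssim h(Q)\quad\text{for all }Q\in\mathcal Q\text{ with }l(Q)\le l_*.
\end{equation}
The set $3Q\cap B$ splits into at most $48^d$ cubes $P\in\mathcal Q$ with $l(P)\ge l(Q)/16$, each of which is a cell or satisfies $3l(P)<r$. So it suffices to prove $b(U\cap P)\lesssim h(P)$ for such $P$.

For a cell this follows from $\nu_m\in\mathfrak M_m$. If $3l(P)<r$, apply Lemma \ref{iso}(2) to $U$ and $P$, and put $A=U\cap P'$. Then $A$ is empty or $J(A)<0$. In both cases $b(A)\le4w(A,U\setminus A)\lesssim h(P)$.

\emph{Step 3.} Let $Q_R$ attain the maximum in the definition of $\Phi(R)$. Call a nonempty set $A\subsetneq R$ \emph{small} if $\mu(A\cap Q_R)\le\frac12\mu(R\cap Q_R)$. For any nonempty $A\subsetneq R$, one of the sets $A$, $R\setminus A$ is small. Nonempty subsets of small sets are small.

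If $0\le s\le t$ and $s+t\le1$, then $(s+t)^\beta\le t^\beta+(2^\beta-1)s^\beta$. Multiplying by $(1-s-t)^\beta$, we get $\psi(s+t)\le\psi(t)+(2^\beta-1)\psi(s)$. Thus, for small $A$,
\begin{equation}\label{conc}
\Phi(R)\le\Phi(R\setminus A)+(2^\beta-1)\Phi(A).
\end{equation}
On the other hand,
\[
0>J(A)+J(R\setminus A)-J(R)=\lambda\bigl(\Phi(A)+\Phi(R\setminus A)-\Phi(R)\bigr)-2p(A).
\]
Since $2^\beta<2$, these two inequalities give
\begin{equation}\label{reliso}
\Phi(A)\lesssim p(A)\quad\text{for small }A.
\end{equation}
Next,
\[
0\le J(R)-J(R\setminus A)=\tfrac14b(A)+\lambda\bigl(\Phi(R)-\Phi(R\setminus A)\bigr)+p(A)-w(A,U\setminus R).
\]
Together with \eqref{conc} and \eqref{reliso} this yields
\begin{equation}\label{free}
w(A,U\setminus R)\lesssim b(A)+p(A)\quad\text{for small }A.
\end{equation}

\emph{Step 4.} We prove that
\begin{equation}\label{wall}
b(A)\lesssim p(A)\quad\text{for small }A.
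\end{equation}
Let $\kappa\in(0,1)$ be a small constant depending only on $n$ and $C_\gamma$, to be fixed below.

Suppose first that $t_Q(A)>\kappa$ for some $Q\in\mathcal Q$ with $l(Q)=l_*$. Since $|R|\le2^{-d}|Q|$, the $A_1$-inequality gives $1-t_Q(A)\gtrsim1$. By \eqref{reliso}, $p(A)\gtrsim\kappa^\beta h(Q)$. As $A\subset3Q$, estimate \eqref{wall} follows from \eqref{growth}.

Suppose now that $t_Q(A)\le\kappa$ for all $Q\in\mathcal Q$ of side $l_*$. This property passes to subsets, and we use induction on the number of cells in $A$. Among the cubes of $\mathcal Q$ with $l(Q)\le l_*$ and $t_Q(A)>\kappa$, take one of largest side. Such cubes exist, since the cells of $A$ qualify, and the chosen cube has $l(Q)<l_*$.

The set $3Q\cap B$ is covered by at most $2^d$ cubes of $\mathcal Q$ of side $2l(Q)$, and in each of them the density of $A$ is at most $\kappa$. Hence $\mu(A\cap3Q)\le C_1\kappa\mu(Q)$ with $C_1=C_1(n,C_\gamma)$. We require $C_1\kappa\le1/2$, so that $\kappa<t_Q(A)\le1/2$.

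Take $Q'$ from Lemma \ref{iso}(2) and put $A_1=A\cap Q'$, $A_2=A\setminus Q'$. By that lemma and \eqref{reliso},
\[
w(A_1,A_2)\le2dC_1\kappa\,h(Q),\qquad p(A_1)\gtrsim\Phi(A_1)\ge(\kappa/2)^\beta h(Q).
\]
Because $\beta<1$, we can fix $\kappa$ so small that these bounds force $w(A_1,A_2)\le p(A_1)/4$. Then
\[
p(A)=p(A_1)+p(A_2)-2w(A_1,A_2)\ge p(A_2)+\tfrac12p(A_1).
\]
Moreover, \eqref{growth} gives $b(A_1)\le C_2\,p(A_1)$ with $C_2=C_2(n,C_\gamma)$. The set $A_2$ has fewer cells than $A$ and is small or empty. So the inductive hypothesis $b(A_2)\le2C_2\,p(A_2)$ gives $b(A)\le2C_2\,p(A)$.

\emph{Step 5.} We have $b_R(A)=b(A)+w(A,U\setminus R)$. By \eqref{free} and \eqref{wall},
\[
\min\{b_R(A),b_R(R\setminus A)\}\lesssim p(A)\quad\text{for every }A\subset R.
\]
Let $c$ be a median of $a$ for the measure $b_R$. Apply the last inequality to $\{a>t\}$ for $t>c$ and to $\{a<t\}$ for $t<c$. Integration in $t$ gives \eqref{link}.
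\end{proof}

\section{Analysis of special functionals}\label{S3}

\subsection{The measures $\Lambda_m$}
Put $U_1=\V$. As long as $U_i\ne\emptyset$, choose a set $R_i$ extremal for $U_i$ and put $U_{i+1}=U_i\setminus R_i$. This gives a finite partition $\{R_i\}$ of $\V$. Write $w_{ij}=w(R_i,R_j)$ and
\[
b_i=b_{U_i}(R_i)=\tau(R_i)+\sum_{j<i}w_{ij}>0.
\]
For a cell $v$, the measure $\tau_v=\nu_m\lfloor_v+16d\,\mu(v)\delta_\infty$ on $\widehat S$ has mass $\tau(v)$. We define probability measures $\pi_i$ on $\widehat S$ recursively, and then $\Lambda_m$, by
\begin{equation}\label{Lam}
\pi_i=\frac1{b_i}\Bigl(\sum_{v\in R_i}\tau_v+\sum_{j<i}w_{ij}\pi_j\Bigr),\qquad
\Lambda_m=\sum_ib_i\,\pi_i\otimes\pi_i.
\end{equation}
Each $\pi_i$ vanishes on the $\Hn$-null subsets of $S$. Hence $\BN_m[f]$ depends only on the equivalence class of $f$. Our estimates hold for any choice of the measures $\nu_m$ and of the extremal sets.

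\subsection{A linear near-minimizer}
Let $f\in L_1^{\rm loc}(\nu_m)$. For $a:\V\to\R$ put
\[
I_m(f,a)=\Var_\V(a)+\sum_{v\in\V}\int|f-a(v)|\,d\tau_v.
\]
Let $u_f:\V\to\R$ be the function equal to $u_i=\int f\,d\pi_i$ on $R_i$. It depends linearly on $f$.

\begin{Th}\label{near}
For all $f\in L_1^{\rm loc}(\nu_m)$ and $a:\V\to\R$,
\[
I_m(f,u_f)\le\BN_m[f]\lesssim I_m(f,a).
\]
\end{Th}

\begin{proof}
By \eqref{Lam}, the $i$-th term of $\BN_m[f]$ is at least
\[
b_i\int|f-u_i|\,d\pi_i\ge\sum_{v\in R_i}\int|f-u_i|\,d\tau_v+\sum_{j<i}w_{ij}|u_j-u_i|.
\]
Summing over $i$ gives the first inequality.

For the second, let $c_i$ be the constant that \eqref{link} provides for $a$ on $R_i$. Put $e_i=b_i\int|f-c_i|\,d\pi_i<\infty$. Then $\BN_m[f]\le2\sum e_i$. By \eqref{Lam},
\[
e_i\le\sum_{v\in R_i}\Bigl(\int|f-a(v)|\,d\tau_v+\tau(v)|a(v)-c_i|\Bigr)+\sum_{j<i}w_{ij}\Bigl(|c_i-c_j|+\frac{e_j}{b_j}\Bigr).
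\]
Also,
\[
w_{ij}|c_i-c_j|\le\sum_{v\in R_i,\,v'\in R_j}w(v,v')\bigl(|c_i-a(v)|+|a(v)-a(v')|+|a(v')-c_j|\bigr).
\]
Summing over $i$, we obtain
\[
\sum_ie_i\le I_m(f,a)+\sum_i\sum_{v\in R_i}b_{R_i}(v)|a(v)-c_i|+\sum_j\frac{w(R_j,U_{j+1})}{b_j}\,e_j.
\]
The middle term is $\lesssim\Var_\V(a)$ by \eqref{link}. The last term is at most $\frac12\sum e_j$ by \eqref{half}, so it can be absorbed.
\end{proof}

\section{Extension operators}

Choose a smooth $\zeta_m:\R^d\to[0,1]$ with $|\nabla\zeta_m|\lesssim1$ that equals $1$ on $Q_{2^m-2}(0)$ and is supported in $Q_{2^m-1}(0)$. In the notation of Section \ref{S3}, define the linear operator
\[
T_mf=\zeta_mG,\qquad G=\sum_{v\in\V}u_f(v)\varphi_v.
\]
Let $\osc(v)$ be the maximum of $|u_f(v')-u_f(v)|$ over the cells $v'\subset3v$. Each such $v'$ is joined to $v$ by a chain of at most $d$ steps across faces. Therefore
\begin{equation}\label{osc}
\begin{gathered}
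\sum_vh(v)\osc(v)\lesssim\Var_\V(u_f),\\
|G-u_f(v)|+\varepsilon|\nabla G|\lesssim\osc(v)\quad\text{on }2v\cap\operatorname{supp}\zeta_m.
\end{gathered}
\end{equation}
Because of the atoms at $\infty$, we also have $\sum\mu(v)|u_f(v)|\le I_m(f,u_f)$. By Theorem \ref{near},
\begin{equation}\label{Tm}
\|T_mf\|_W\lesssim\BN_m[f].
\end{equation}

For smooth data we now correct $T_mf$ so that it has the right trace.

\begin{Lm}\label{corr}
Let $g\in C^1(\R^d)$ and let $\Omega$ be an open cube. For all large $m$ there is $D_m\in W$ such that $(T_mg+D_m)|_S=g$ $\Hn$-almost everywhere on $S\cap\Omega$ and, as $m\to\infty$,
\[
\|D_m\|_W+2^m\int|D_m|\,d\mu\lesssim\BN_m[g]+\int_{S\cap\operatorname{cl}\Omega}|\nabla g|\,d\mu+o(1).
\]
\end{Lm}

\begin{proof}
Let $\V'$ be the family of cubes of $\D_m$ that meet $S\cap\Omega$. For large $m$ we have $\V'\subset\V$, and $\zeta_m=1$ on $2v$ for all $v\in\V'$. Let $\mathcal P$ consist of the maximal dyadic subcubes $P$ of these cells with $\nu_m(P)\ge h(P)/2$. These cubes are disjoint, and $\sum h(P)<\infty$. By Lemma \ref{sat} they cover $\Hn$-almost all of $S\cap\Omega$.

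Choose smooth functions $\eta_P$ with values in $[0,1]$, equal to $1$ near $\operatorname{cl}P$, supported in $2P$, and with $|\nabla\eta_P|\lesssim1/l(P)$. The series $\sum\eta_P$ converges absolutely in $W$. Put
\[
\eta=\min\Bigl\{1,\sum_{P\in\mathcal P}\eta_P\Bigr\},\qquad D_m=\eta\,(g-T_mg).
\]
Then $D_m\in W$, and $T_mg+D_m=g$ on an open set containing all $P\in\mathcal P$. This gives the assertion about the trace.

Let $L_v=\sup_{2v}|\nabla g|$ and $s_P=\sup_{2P}|g-T_mg|$. If $P\subset v$ and $x\in P$, then by \eqref{osc},
\[
s_P\lesssim|g(x)-u_g(v)|+L_vl(P)+\osc(v).
\]
Integrate this over $P$ with respect to $\nu_m$. Using $h(P)/2\le\nu_m(P)\le h(P)$ and $\nu_m(v)\le h(v)$, we get
\[
\sum_{P\subset v}h(P)s_P\lesssim\int_v|g-u_g(v)|\,d\nu_m+L_v\mu(v)+h(v)\osc(v)=:s(v).
\]
The product rule and \eqref{osc} now give
\[
\int|D_m|\,d\mu\lesssim\varepsilon\sum_{v\in\V'}s(v),\qquad
\int|\nabla D_m|\,d\mu\lesssim\sum_{v\in\V'}s(v).
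\]
By \eqref{osc} and Theorem \ref{near}, the first and third terms of $s(v)$ have sum $\lesssim\BN_m[g]$. The cells of $\V'$ lie within distance $\varepsilon$ of the compact set $S\cap\operatorname{cl}\Omega$, and $\nabla g$ is continuous. Hence $\varlimsup_m\sum_{\V'}L_v\mu(v)\le\int_{S\cap\operatorname{cl}\Omega}|\nabla g|\,d\mu$.
\end{proof}

\section{Proofs of the main results}

\subsection{The direct trace theorem}

\begin{Prop}\label{direct}
For every $f\in X$ we have $\N[f]\lesssim\|f\|_X$ and $\mathcal E_k[f]\to0$.
\end{Prop}

\begin{proof}
Let $f=F|_S$, and put $a(v)=F_v$ for $v\in\V$. By Lemma \ref{trace}, $\int_v|f-a(v)|\,d\nu_m\lesssim\int_v|\nabla F|\,d\mu$. The $A_1$-inequality gives $\mu(v)|a(v)|\lesssim\int_v|F|\,d\mu$. The Poincar\'e inequality gives $w(v,v')|a(v)-a(v')|\lesssim\int_{3v}|\nabla F|\,d\mu$. Thus $I_m(f,a)\lesssim\|F\|_W$. The first assertion follows from Theorem \ref{near} and \eqref{LN}.

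By what we have just proved and the Poincar\'e inequality,
\[
\mathcal E_k[f]\lesssim\sum_{Q\in\D_k}\|\varphi_Q(F-F_{2Q})\|_W\lesssim\|F\|_W,\qquad k\ge0.
\]
If $F\in C_c^\infty$, we use first-order Taylor polynomials in place of $F_{2Q}$ and get $\mathcal E_k[f]=O(2^{-k})$. The functionals $\mathcal E_k$ are subadditive and $C_c^\infty$ is dense in $W$. So $\mathcal E_k[f]\to0$ for every $f\in X$.
\end{proof}

\subsection{The inverse trace theorem}

\begin{Prop}\label{inverse}
Let $g\in C^1(\R^d)$ and suppose that $L=\varliminf_m\BN_m[g]<\infty$. Then $g|_S\in X$ and
\[
\|g|_S\|_X+\int_S|\nabla g|\,d\mu\lesssim L.
\]
\end{Prop}

\begin{proof}
By \eqref{Tm} we can pass to a subsequence along which $\BN_m[g]\to L$ and $T_mg\to G$ in $L_1^{\rm loc}$. By \eqref{lsc}, $\int\gamma_*\,d|DG|\lesssim L$. For each $\Omega$, the functions $D_m$ of Lemma \ref{corr} tend to zero in $L_1(\mu)$. Hence $G=g$ Lebesgue-almost everywhere on $S$. The absolutely continuous part of $DG$ therefore has density $\nabla g$ on $S$, and $\int_S|\nabla g|\,d\mu\lesssim L$.

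Let $\mathcal F\subset\D_0$ be finite, and let $\Omega$ contain all cubes $2Q$, $Q\in\mathcal F$. For such $Q$, the function $\varphi_Q(T_mg+D_m)$ has trace $\varphi_Qg$. By \eqref{Tm} and Lemma \ref{corr},
\[
\sum_{Q\in\mathcal F}\|\varphi_Qg|_S\|_X\lesssim\varliminf_m\|T_mg+D_m\|_W\lesssim L.
\]
So the series $\sum_{Q\in\D_0}\varphi_Qg|_S$ converges absolutely in $X$. Its sum is its pointwise limit $g|_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Necessity is Proposition \ref{direct}. Conversely, let $\N[f]<\infty$ and $\mathcal E_k[f]\to0$. For large $k$ choose affine functions $\ell_Q$, $Q\in\D_k$, with
\[
\sum_Q\N[\varphi_Q(f-\ell_Q)]\le\mathcal E_k[f]+1/k,
\]
and put $g_k=\sum_Q\varphi_Q\ell_Q\in C^\infty(\R^d)$. Since $\N$ is countably subadditive, $\N[f-g_k]\to0$. In particular $\N[g_k]<\infty$.

By Proposition \ref{inverse}, $g_k|_S\in X$ and $\|(g_k-g_j)|_S\|_X\lesssim\N[g_k-g_j]$. So $g_k|_S$ converges in $X$ to some $\tilde f$. By \eqref{LN}, $\LN[f-\tilde f]=0$. Hence $f=\tilde f\in X$.

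(2) Let $f\in X$ and $g\in C_c^\infty$. Propositions \ref{inverse} and \ref{direct} give
\[
\|f\|_X\lesssim\|f-g|_S\|_X+\varliminf_m\BN_m[g]\lesssim\|f-g|_S\|_X+\varliminf_m\BN_m[f].
\]
By density, $\|f\|_X\lesssim\varliminf_m\BN_m[f]\le\N[f]\lesssim\|f\|_X$.

(3) Let $Z$ be the complement of the diagonal in $\widehat S\times\widehat S$. Any two points of $\widehat S$ are separated by a function in $C_c^\infty$. So, by Proposition \ref{direct}, the measures $\Lambda_m$ are uniformly bounded on compact subsets of $Z$. We pass to a subsequence that converges vaguely on $Z$ to a measure $\Lambda$.

Fix $g\in C_c^1$ and write $\Delta(x,y)=|g(x)-g(y)|$. Then $\int\Delta\,d\Lambda\le\sup_m\BN_m[g]$. With Propositions \ref{direct} and \ref{inverse}, this bounds the right-hand side in (3) by a multiple of $\|g|_S\|_X$.

For the reverse bound, let $Y_k$ be the set of pairs $(x,y)\in S\times S$ at distance less than $2^{-k}$. The set $\operatorname{supp}\Delta\setminus Y_k$ is compact in $Z$. Hence the upper limit of the integrals of $\Delta$ over it with respect to $\Lambda_m$ is at most $\int\Delta\,d\Lambda$.

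For each $Q\in\D_k$ meeting $S$, take a smooth cutoff $\theta_Q$ equal to $1$ on $3Q$, supported in $4Q$, and with $|\nabla\theta_Q|\lesssim2^k$. Put $G_Q=\theta_Q(g-g_Q)$. If $(x,y)\in Y_k$ and $x\in Q$, then $\Delta(x,y)=|G_Q(x)-G_Q(y)|$. By Proposition \ref{direct},
\[
\int_{Y_k}\Delta\,d\Lambda_m\le\sum_Q\BN_m[G_Q]\lesssim\sum_Q\mu(Q)\sup_{4Q}|\nabla g|.
\]
The last sum does not depend on $m$, and it tends to $\int_S|\nabla g|\,d\mu$ as $k\to\infty$. Thus $\varliminf_m\BN_m[g]\lesssim\int_S|\nabla g|\,d\mu+\int\Delta\,d\Lambda$, and (2) finishes the proof.
\end{proof}

\begin{Remark}
The condition $\mathcal E_k[f]\to0$ cannot be dropped. For $S=\R^d$ and $\gamma\equiv1$, the indicator $f$ of $[0,1)^d$ is not in $X$. However, $\LN[f]\le1$, and Theorem \ref{near} with $a=f$ gives $\sup_m\BN_m[f]<\infty$.
\end{Remark}

\subsection{Linear extension operators}
Both parts of Theorem \ref{T2} use the following observation.

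\begin{Lm}\label{comp}
Let $\sigma$ be a Frostman measure supported in a compact set $K$. Suppose that $F_j\in W$, $F_j\to0$ in $L_1^{\rm loc}$, and
\[
\lim_{\delta\to+0}\sup_j\int_{O_\delta(K)}|\nabla F_j|\,dx=0.
\]
Then $\int|\overline{F_j}|\,d\sigma\to0$.
\end{Lm}

\begin{proof}
Apply Lemma \ref{trace} with weight $1$ to the cubes of $\D_k$ that meet $K$. With $O=O_{2^{1-k}}(K)$ we get
\[
\int|\overline{F_j}|\,d\sigma\lesssim\int_O|\nabla F_j|\,dx+2^k\int_O|F_j|\,dx.
\]
Let $j\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Since $\gamma_*<\infty$ Lebesgue-almost everywhere, \eqref{crit} implies $|S|=0$.

\emph{Step 1.} Let $\mathcal W$ be the family of maximal dyadic cubes $Q$ with $l(Q)\le1$ and $\operatorname{cl}(5Q)\cap S=\emptyset$. The cubes $2Q$, $Q\in\mathcal W$, have bounded overlap and form a locally finite cover of $\R^d\setminus S$. Let $\{\xi_Q\}$ be a smooth partition of unity subordinate to this cover, with $|\nabla\xi_Q|\lesssim1/l(Q)$. Put $\Pi F=\sum_QF_{2Q}\,\xi_Q$.

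By the Poincar\'e inequality, the series $F-\Pi F=\sum_Q\xi_Q(F-F_{2Q})$ converges absolutely in $W$, and its sum has norm $\lesssim\|F\|_W$. Each term has zero trace. So $\Pi$ is a bounded linear operator on $W$ that preserves traces.

\emph{Step 2.} By \eqref{Tm} and Proposition \ref{direct}, the linear operators $\Pi T_m:X\to W$ are uniformly bounded. Since $X$ is separable, a diagonal argument gives a subsequence along which $\Pi T_mf$ converges in $L_1^{\rm loc}$ for every $f\in X$. Denote the limit by $\Ext f$. It is linear in $f$.

Near any point outside $S$, the functions $\Pi T_mf$ lie in a fixed finite-dimensional space of smooth functions. So $\Ext f$ is smooth outside $S$. By \eqref{lsc},
\[
\int|\Ext f|\,d\mu+\int\gamma_*\,d|D\Ext f|\lesssim\|f\|_X.
\]
Thus $|D\Ext f|$ vanishes on $\{\gamma_*=\infty\}$. It also vanishes on the $\Hn$-null set $S\cap\{\gamma_*<\infty\}$. Hence it does not charge $S$ and is absolutely continuous. Therefore $\Ext f\in W$ and $\|\Ext f\|_W\lesssim\|f\|_X$.

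\emph{Step 3.} It remains to show that $(\Ext f)|_S=f$. By density we may assume that $f=g|_S$ with $g\in C_c^\infty$. Let $\sigma$ be a Frostman measure supported in a compact set $K\subset S\cap\{\gamma_*=\infty\}$. Take $D_m$ from Lemma \ref{corr} for an open cube $\Omega\supset K$, and put
\[
F_m=\Pi T_mg+D_m-\Ext f.
\]
Along our subsequence these functions are bounded in $W$ and tend to zero in $L_1^{\rm loc}$. Their traces equal $f-(\Ext f)|_S$ on $S\cap\Omega$.

For every $M$, the open set $\{\gamma_*>M\}$ contains $O_\delta(K)$ for small $\delta$, and then $\int_{O_\delta(K)}|\nabla F_m|\,dx\le\|F_m\|_W/M$. So Lemma \ref{comp} applies and gives $(\Ext f)|_S=f$ $\sigma$-almost everywhere. As $\sigma$ was arbitrary, the equality holds $\Hn$-almost everywhere on $S\cap\{\gamma_*=\infty\}$. By \eqref{crit} it holds $\Hn$-almost everywhere on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
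Suppose that \eqref{crit} fails. Then, for some $M$, the compact set
\[
K=S\cap Q_M(0)\cap\{\gamma_*\le M\}
\]
satisfies $0<\Hn(K)<\infty$. In this proof the constants may also depend on $M$ and $c_S$.

\emph{Step 1.} Let $0<r\le1$, and let $Y\subset S$ be such that $\dist(y,K)\le8r$ for all $y\in Y$. We claim that
\begin{equation}\label{tube}
\mu(O_r(Y))\lesssim r\,\Hn(S\cap O_r(Y)).
\end{equation}
Let $\{y_i\}$ be a maximal $r$-separated subset of $Y$. The cubes $Q_{2r}(y_i)$ cover $O_r(Y)$. Each of them lies in a cube $Q_{10r}(x_i)$ with $x_i\in K$, so its $\mu$-measure is $\lesssim\gamma_*(x_i)r^d\le Mr^d$. The cubes $Q_{r/3}(y_i)$ are disjoint and lie in $O_r(Y)$, and each contains a part of $S$ of $\Hn$-measure $\gtrsim r^n$. This proves \eqref{tube}.

\emph{Step 2.} We show that $\chi_E\in X$ and $\|\chi_E\|_X\lesssim\Hn(E)$ for every nonempty compact $E\subset K$. For $k\ge1$ put
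\[
\rho_k=\min\{1,(2-2^k\dist(\cdot,E))_+\}.
\]
By \eqref{tube}, $\|\rho_k\|_W\lesssim\Hn(S\cap O_{2^{1-k}}(E))$, and the right-hand side tends to $\Hn(E)$.

On $S$, the difference $\rho_k-\rho_{k+1}$ vanishes outside the set
\[
Y_k=\{y\in S:2^{-k-1}\le\dist(y,E)\le2^{1-k}\}.
\]
So its trace does not change if we multiply it by $(1-2^{k+2}\dist(\cdot,Y_k))_+$, or by $0$ if $Y_k$ is empty. Using \eqref{tube} with $r=2^{-k-2}$, we get
\[
\|(\rho_k-\rho_{k+1})|_S\|_X\lesssim\Hn\bigl(S\cap\{2^{-k-2}<\dist(\cdot,E)<2^{2-k}\}\bigr).
\]
These layers have bounded overlap and lie in a bounded set, so the right-hand sides are summable. Hence $\rho_k|_S$ converges in $X$ to its pointwise limit $\chi_E$, with the required bound.

Linear combinations of indicators of disjoint compact sets are dense in $L_1(\Hn\lfloor_K)$. It follows that extension by zero is a bounded linear map $L_1(\Hn\lfloor_K)\to X$.

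\emph{Step 3.} The finite measure $\Hn\lfloor_K$ has no atoms. It therefore carries a Rademacher sequence $r_j$, with $|r_j|=1$ on $K$ and $r_j\to0$ weakly in $L_1(\Hn\lfloor_K)$. Suppose that $\Ext$ is a linear extension operator. By Step 2, the functions $F_j=\Ext(r_j\chi_K)$ tend to zero weakly in $W$, and hence weakly in $W^1_1$ on every cube.

By Rellich's theorem, $F_j\to0$ in $L_1^{\rm loc}$. By the Dunford--Pettis theorem, the gradients $\nabla F_j$ are uniformly integrable on bounded sets. Since $|K|=0$, Lemma \ref{comp} applies to any Frostman measure $\sigma$ on $K$ and gives $\int|\overline{F_j}|\,d\sigma\to0$. But $\int|\overline{F_j}|\,d\sigma=\sigma(K)>0$ for every $j$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford Univ. Press, 2000.
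\bibitem{Ch} A.~Y.~Chikalov, \emph{On the linearity of extension operators for traces of Besov spaces on metric measure spaces: the limiting case}, arXiv:2607.11604.
\bibitem{Chu} J.~Chuzhoy, \emph{On vertex sparsifiers with Steiner nodes}, arXiv:1204.2844.
\bibitem{DS} G.~David, S.~Semmes, \emph{Quasiminimal surfaces of codimension 1 and John domains}, Pacific J. Math. 183 (1998).
\bibitem{EG} M.~Englert, A.~Gupta, R.~Krauthgamer, H.~R\"acke, I.~Talgam-Cohen, K.~Talwar, \emph{Vertex sparsifiers: new results from old techniques}, arXiv:1006.4586.
\bibitem{Fr} M.~Friedrich, \emph{On a decomposition of regular domains into John domains with uniform constants}, arXiv:1605.00130.
\bibitem{Ga} E.~Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova 27 (1957).
\bibitem{KW} K.~Kazaniecki, M.~Wojciechowski, \emph{Trace operator on von Koch's snowflake}, arXiv:1903.01100.
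\bibitem{MM} K.~Makarychev, Yu.~Makarychev, \emph{Metric extension operators, vertex sparsifiers and Lipschitz extendability}, arXiv:1006.4607.
\bibitem{Ma} L.~Mal\'y, \emph{Trace and extension theorems for Sobolev-type functions in metric spaces}, arXiv:1704.06344.
\bibitem{Mat} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.
\bibitem{MZ} N.~G.~Meyers, W.~P.~Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. 99 (1977).
\bibitem{Pe} J.~Peetre, \emph{A counterexample connected with Gagliardo's trace theorem}, Comment. Math., Special Issue 2 (1979).
\bibitem{Ry} V.~S.~Rychkov, \emph{Littlewood--Paley theory and function spaces with $A_p^{\rm loc}$ weights}, Math. Nachr. 224 (2001).
\bibitem{Sh} P.~Shvartsman, \emph{Sobolev $W^1_p$-spaces on closed subsets of $\R^n$}, Adv. Math. 220 (2009).
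\bibitem{T15} A.~I.~Tyulenev, \emph{Traces of weighted Sobolev spaces with Muckenhoupt weight. The case $p=1$}, Nonlinear Anal. 128 (2015).
\bibitem{T21} A.~I.~Tyulenev, \emph{Almost sharp descriptions of traces of Sobolev $W^1_p(\R^n)$-spaces to arbitrary compact subsets of $\R^n$. The case $p\in(1,n]$}, arXiv:2109.07553.
\bibitem{T26} A.~I.~Tyulenev, \emph{Descriptions of traces of weighted Sobolev spaces to Ahlfors--David regular sets in the case $p=1$}, arXiv:2606.11924.
\bibitem{YYZ} D.~Yang, W.~Yuan, Y.~Zhao, \emph{Planar Sobolev extension and trace}, arXiv:2612.16956.
\end{thebibliography}

\end{document}
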